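\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{RETARDED DYNAMICS OF SOLITONS IN PLANAR FERROMAGNETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multisolitons of a planar ferromagnet with a localized perturbation of strength $\e$ are proved to obey a collective coordinate equation with memory. On the time scale $1/\e$ its error is of order $\e$, up to logarithms. This holds for weak solutions, for any number of solitons, without symmetry, and uniformly in the Gilbert damping down to zero. The known local flow on the moduli space is recovered as $\e\to0$, but its error is in general exactly of order $1/|\ln\e|$. The equation with memory stays valid for times of order $|\ln\e|/\e$. During such times the soliton size, which the local flow holds fixed, changes by a finite amount.
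\end{abstract}
\maketitle

\paragraph{Bogomol'nyi solitons.}
Let $M$ be a unit vector field on the plane with $M(\infty)=(0,0,1)$. In the sector of charge $-n$ the exchange energy $E=\frac12\int|\nabla M|^2$ is at least $4\pi n$. The minimum is attained by the Belavin-Polyakov fields \cite{bp}
\begin{equation}
B_\xi=S(R),\qquad S(W)=\frac{(2\Re W,\,-2\Im W,\,1-|W|^2)}{1+|W|^2},\qquad
R=\frac{\xi_1}{z}+\frac{\xi_2}{z^2}+\cdots,
\end{equation}
where $R$ is a rational function of $z=x_1+ix_2$ of degree $n$. The difference of two such functions, or a variation of one, has a denominator of degree $2n$. It cannot be $O(z^{-2n-1})$ unless it vanishes. Thus $\xi=(\xi_1,\dots,\xi_{2n})$ are global complex coordinates on the moduli space $\mathcal M_n$, and
\begin{equation}\label{Rj}
R_j\equiv\frac{\partial R}{\partial\xi_j}=z^{-j}+O(z^{-2n-1}),\qquad
R_{jk}\equiv\frac{\partial^2R}{\partial\xi_j\partial\xi_k}=O(z^{-2n-1}).
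\end{equation}
We write $r=|z|$ and $c=\xi_1$. For one soliton $|c|$ is the size and $\arg c$ is the internal phase. The mode $R_1$ is not normalizable. With $\rho(W)=4/(1+|W|^2)^2$ we define a renormalized metric
\begin{equation}\label{h}
h_{jk}(\xi)=\lim_{L\to\infty}\Big[\int_{r<L}\rho(R)R_k\bar R_j\,d^2x-4\pi\delta_{j1}\delta_{k1}\ln L^2\Big].
\end{equation}
Its block $j,k\ge2$ is the usual positive definite $L^2$ metric on the submanifolds $c=\mathrm{const}$.

\paragraph{Slow dynamics.}
Manton \cite{manton} proposed to describe slow solitons by a motion in the moduli space. Ward \cite{ward} applied the idea to the relativistic sigma model, where the divergence in (\ref{h}) freezes $c$. For the ferromagnet,
\begin{equation}\label{LL}
\lambda M\times M_t+P_M\hat\Gamma(M)M_t=P_M\Big[\Delta M-\e\frac{\delta V}{\delta M}\Big],
\end{equation}
with $P_M$ the projection orthogonal to $M$, Dziarmaga \cite{dz} obtained a multisoliton version of Thiele's equation \cite{thiele} by a formal expansion in $\e$. In real coordinates it reads
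\begin{equation}\label{local}
\dot\xi^\alpha\int\big[\lambda B\times\partial_\alpha B+\hat\Gamma(B)\partial_\alpha B\big]\cdot\partial_\beta B\,d^2x=-\e\,\partial_\beta V(B).
\end{equation}
It has to be understood on a submanifold $c=\mathrm{const}$. In particular it predicts that a single soliton keeps its size. In other formal treatments the size moves and the divergent integral is cut off at a large distance \cite{ap}.

Moduli space approximations have been proved for gauged vortices \cite{stuart} and for wave maps on a torus \cite{speight}. In those problems the zero modes are normalizable and are separated from the rest of the spectrum by a gap. Neither property holds here. For the planar ferromagnet, D\"oring and Melcher \cite{dm} justified a Thiele equation for one current-driven chiral skyrmion, on time intervals independent of $\e$.

Nonlocal equations for the size and phase of a degree one bubble are known for $V=0$. They occur in the formal \cite{bhk} and rigorous \cite{dpw} theory of blow-up for the harmonic map flow, in its extension to (\ref{LL}) \cite{wzz}, and in the recent proof that such a bubble is asymptotically stable under the harmonic map flow \cite{dvs}. Our tail correction (\ref{ansatz}) is a variant of the one used in \cite{dpw,wzz}. Those proofs rest on parabolic estimates and need positive damping. We use instead a relative energy, as in weak-strong uniqueness \cite{ds}. It allows us to treat the driven problem in every degree, with or without damping. We know of no earlier proof of (\ref{local}) and no earlier estimate of its error.

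\paragraph{Landau-Lifshitz equation and memory.}
Let $V=\int\mathcal V(x,M,\nabla M)\,d^2x$, where $\mathcal V$ is a polynomial of degree at most two in $\nabla M$ whose coefficients are smooth in $(x,M)$ and compactly supported in $x$. This covers local fields, anisotropies, chiral terms, exchange defects and impurities coupled to the topological charge. Put $\mathcal E=E+\e V$.

Until further notice $\hat\Gamma=\gamma\ge0$ is a constant, and time is scaled so that $\gamma^2+\lambda^2=1$. Complex numbers act on vectors tangent at $M$ by $iX=-M\times X$, which makes $S$ holomorphic. The left side of (\ref{LL}) is then $aM_t$, with
\[
a=\gamma-i\lambda,\qquad |a|=1 .
\]
Let $\ip{\cdot}{\cdot}$ be the real $L^2$ product. A \emph{weak solution} is a unit vector field $M\in C([0,T];L^2_{loc})$, of finite energy at each time, such that
\begin{equation}\label{weak}
\frac{d}{dt}\ip{M}{\Phi}=-d\mathcal E(M)[aP_M\Phi],\qquad
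\mathcal E(M(t))+\gamma\int_0^t\|M_s\|_2^2\,ds\le\mathcal E(M(0)).
\end{equation}
The equation holds in distributions for all $\Phi\in C_c^\infty(\mathbb R^2;\mathbb R^3)$. The inequality holds for all $t$, and its integral is omitted if $\gamma=0$. This is the usual class of \cite{as}. We assume neither uniqueness nor further regularity.

A change of $c$ cannot reach the whole tail $c/z$ at once. We therefore compare $M$ with
\begin{equation}\label{ansatz}
U=S(W),\qquad W=R_{\xi(t)}-v,\qquad v=\int_0^t\dot c(s)\,\Theta_{\sigma(t-s)}\,ds,
\end{equation}
where
\[
\Theta_\sigma=\frac{1-e^{-r^2/\sigma}}{z},\qquad\sigma(t)=4(\theta+\bar at),
\]
and $\theta>1$ is a constant. Since $4\partial_\sigma\Theta_\sigma=\Delta\Theta_\sigma$,
\begin{equation}\label{vt}
av_t=\Delta v+a\dot c\,\Theta_{4\theta},\qquad v_t=\int_{[0,t]}\Theta_{\sigma(t-s)}\,d\dot c(s).
\end{equation}
Here $d\dot c$ is the measure $\ddot c\,ds$ plus an atom $\dot c(0)$ at $s=0$.

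Put $w=(1+r)^{-1}$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. We have $\bar\partial\Theta_\sigma=G_\sigma\equiv e^{-r^2/\sigma}/\sigma$ and $\partial\Theta_\sigma=(\bar zG_\sigma-\Theta_\sigma)/z$. For $\Re\sigma\ge1$ we also have $|e^{-r^2/\sigma}|\le e^{-r^2/|\sigma|^2}$. Hence, with absolute constants,
\begin{equation}\label{Theta}
|\Theta_\sigma|+|\nabla\Theta_\sigma|\le Cw,\quad|\nabla\Theta_\sigma|\le\frac C{|\sigma|},\quad
\Big|\nabla\Big(\Theta_\sigma-\frac{\bar z}\sigma\Big)\Big|\le\frac C{|\sigma|}\min\Big(1,\frac{r^2}{|\sigma|}\Big).
\end{equation}

We now project the velocity $W_t$ on the zero modes. By (\ref{Rj}), $\rho(R)\bar R_j=4\bar z^{-j}1_{r>1}+O(w^3)$. Integrate this against $\Theta_\sigma$. The first term drops out by angular integration unless $j=1$. In that case we use $\int_{r>1}r^{-2}e^{-r^2/\sigma}d^2x=\pi(\ln\sigma-\gamma_E)+O(1/|\sigma|)$, where $\gamma_E$ is Euler's constant. The second term is bounded by means of $|\Theta_\sigma|\le C\min(r/|\sigma|,1/r)$. The result is
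\begin{equation}\label{Aj}
\int\rho(R)(R_1-\Theta_\sigma)\bar R_j=h_{j1}+4\pi\delta_{j1}(\ln\sigma-\gamma_E)+O\Big(\frac{\ln(2+|\sigma|)}{|\sigma|}\Big),
\end{equation}
locally uniformly in $\xi$. Insert $\ln\sigma(t)=\ln[4(t+\theta)/a]+O(\theta/(t+\theta))$, integrate against $d\dot c$, and integrate by parts in time. This gives
\begin{equation}\label{proj}
\int\rho(R)W_t\bar R_j=\Pi_j+O\Big(\int_{[0,t]}\frac{\ln(2+t-s)}{1+t-s}\,|d\dot c(s)|\Big),
\end{equation}
with $\Pi_j$ defined below. Let $F_j=-2\,\partial V(B_\xi)/\partial\bar\xi_j$ be the force. Our equation of motion is
\begin{equation}\label{main}
\boxed{\;\Pi_j\equiv\sum_{k=1}^{2n}h_{jk}(\xi)\dot\xi_k+4\pi\delta_{j1}\Big[\Big(\ln\frac{4\theta}a-\gamma_E\Big)\dot c+\int_0^t\frac{\dot c(s)\,ds}{t-s+\theta}\Big]=\frac\e aF_j(\xi)\;}
\end{equation}
for $j=1,\dots,2n$. Put $\Lambda=|\ln\e|$ and $\|g\|_*^2=\int(|\nabla g|^2+w^4|g|^2)$. This norm is equivalent to the $H^1$ norm on the compactified plane.

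\medskip\noindent\textbf{Theorem.}
{\it Let $\mathcal K\subset\mathcal M_n$ be compact, let $A>0$, and let $\theta\ge\theta_0(\mathcal K)$. There are $\e_0,s_0,C>0$, independent of $\gamma$ and $\lambda$, with the following property. Let $0<\e\le\e_0$ and $T\le s_0\Lambda/\e$. Let $\xi:[0,T]\to\mathcal K$ solve (\ref{main}), and let $M$ be any weak solution on $[0,T]$ with $\|M(0)-B_{\xi(0)}\|_{H^1}\le A\e$. Then
\begin{equation}\label{thm}
\|M(t)-U(t)\|_*\le C\e\Lambda^Ce^{C\e t}\le\e^{0.99},\qquad0\le t\le T.
\end{equation}
On every fixed bounded set $U-B_{\xi(t)}=O(\e)$ in $C^1$.}
\medskip

The proof takes the next four paragraphs. The symbols $O$ and $\lesssim$ allow a constant independent of $\e$, $t$ and $a$. The symbol $\lap$ allows in addition a fixed power of $\Lambda$. The two must be kept apart, because a logarithm in the Gronwall exponent would shorten the time interval. We take $s_0\le1$.

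\paragraph{The reduced equation and the tail.}
The kernel $K(t)=1/(t+\theta)$ is completely monotone. For such a kernel the resolvent $k$, defined by $k\ln\theta+K*k=K$, is nonnegative and has integral at most one \cite{volterra}. The solution of $y\ln\theta+K*y=g$ is $y=(g-k*g)/\ln\theta$. Therefore $\|y\|\le2\|g\|/\ln\theta$, both in $L^1(0,t)$ and in $L^\infty(0,t)$.

Consider a system
\begin{equation}\label{system}
4\pi(y_1\ln\theta+K*y_1)+\mathcal Ay=g_1,\qquad\sum_{k\ge1}h_{jk}(\xi(t))y_k=g_j\quad(j\ge2),
\end{equation}
where the norm of $\mathcal A$ is bounded independently of $\theta$. Eliminate $y_2,\dots,y_{2n}$. For $\theta\ge\theta_0(\mathcal K)$ the term $\mathcal Ay$ can be absorbed, and $\|y\|\lesssim\|g\|$ in either norm.

Equation (\ref{main}) has this form with $y=\dot\xi$. Its instantaneous matrix is invertible, so it is a regular Volterra equation with a unique smooth solution as long as $\xi\in\mathcal K$. Its time derivative has the same form with $y=\ddot\xi$ and $g=O(\e K+\e^2)$. Hence
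\begin{equation}\label{xi}
|\dot\xi|+|K*\dot c|\lesssim\e,\qquad\int_0^T|\ddot\xi|\,dt\lesssim\e\Lambda .
\end{equation}

Let $\psi=\bar\partial v$. We claim that
\begin{equation}\label{v}
|\nabla v|\lesssim\e\ln(2+r),\qquad|\nabla v|\lap\min(\e,r^{-2}),\qquad|v|\lap\min(\e r,r^{-1}).
\end{equation}
The difference $1/\sigma-aK/4$ is integrable, so $\int_0^t\dot c(s)\,ds/\sigma(t-s)=O(\e)$ by (\ref{xi}). The last inequality of (\ref{Theta}) then gives the first bound. The others follow from (\ref{Theta}) and $v|_{z=0}=0$, except for $|\nabla v|\lap r^{-2}$. For that one note that $r^2G_\sigma=\partial_\sigma(\sigma e^{-r^2/\sigma})-e^{-r^2/\sigma}$, whence $|\int_0^tG_{\sigma(s)}ds|\lesssim(1+t)/r^2$. Integration against $d\dot c$ gives $|\psi|\lap r^{-2}$, and $|\partial v|\le|\psi|+|v|/r$. This proves (\ref{v}), and with it the last assertion of the theorem.

Let $b=-2\bar W/(1+|W|^2)$. From (\ref{v}),
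\begin{equation}\label{U}
\|v\|_\infty+\|\nabla v\|_2\lap\e^{1/2},\quad|b|\lap w,\quad|\nabla U|\lap w^2,\quad|b|\lesssim w^{0.9},\quad|\nabla U|\lesssim w^{1.9}.
\end{equation}
We call $\phi$ the coordinate of the tangent field $dS(W)\phi$ along $U$. The covariant derivative $D_\alpha=P_U\partial_\alpha$ acts on coordinates as $\partial_\alpha+b\,\partial_\alpha W$. Put $\bar D=D_1+iD_2$ and $D=D_1-iD_2$.

The static problem has one more zero mode, $R_0=1$, which comes from the enlarged family $R+\xi_0$. Let $Z_j$ ($j\ge0$) and $Y_{jk}$ ($j\ge1$, $k\ge0$) be the fields along $U$ with coordinates
\[
R_j\qquad\mbox{and}\qquad R_{jk}-\frac{2\bar R}{1+|R|^2}R_jR_k .
\]
For $v=0$ they are the first and the covariant second derivatives of $B_\xi$ in the parameters. They are therefore smooth at the poles of $R$. This remains true for $v\ne0$, because $W\mapsto W-v$ is a M\"obius map within $O(|v|)$ of the identity. We have $|Z_j|\lesssim w^j$ and $|Y_{jk}|\lesssim w^2$. With $\kappa_j=\rho(R)\overline{\partial R}\,R_j=O(w^3)$, differentiation gives
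\begin{align}
&\beta_U\equiv\partial_1U+i\partial_2U=-2\psi Z_0,\qquad\bar DZ_j=-2b\psi Z_j,\qquad\bar DY_{jk}=-\kappa_jZ_k-2b\psi Y_{jk},\label{Dbar}\\
&D_tZ_0=bU_t,\qquad|D_tZ_j|\lesssim\e w^{2.9}+w|bv_t|\quad(j\ge1).\label{Dt}
\end{align}

A field $\Phi=\sum_{j\ge1}p_j(s)Z_j-\varphi(s,x)Z_0$ in $C^1([0,t];H^2)$ will be called \emph{admissible} if $\varphi$ is odd in $x$ and
\[
|p|\lesssim1,\qquad\int_0^t|\dot p|\,ds\lap1,\qquad|\varphi|+|\nabla\varphi|\lap w,\qquad\int_0^t\|\nabla\varphi\|_\infty ds\lap1 .
\]
Then $\|\varphi\|_\infty\lap\|\nabla\varphi\|_\infty^{1/2}$, so that
\begin{equation}\label{phi}
\int_0^t\|\varphi\|_{C^1}\,ds\lap\e^{-1/2}.
\end{equation}
By (\ref{vt}), (\ref{Theta}) and (\ref{xi}), the field $U_t/\e$ is admissible with $\varphi=v_t/\e$, and $\|U_t\|_2\lap\e$.

\paragraph{Solvability condition.}
The field $P_U\Delta U=D\beta_U$ has coordinate $\Delta W+4b\,\partial W\bar\partial W$. By (\ref{vt}), the field $f=aU_t-P_U\Delta U$ has coordinate
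\[
\tilde f=a(\dot R-\dot c\,\Theta_{4\theta})+4b\psi\,\partial W .
\]
The tail $\dot c/z$ has cancelled. From (\ref{xi})--(\ref{Dt}) and the admissibility of $U_t/\e$ we obtain
\begin{equation}\label{f}
|f|\lesssim\e w^2,\qquad\int_0^T\|w^{-2}D_tf\|_\infty\,dt\lap\e .
\end{equation}
Define
\[
e_j=\int\rho(W)\tilde f\bar R_j-\e F_j\quad(j\ge1),\qquad\mathcal S(\Phi)=\ip f{a\Phi}+\e\,dV(U)[a\Phi].
\]

\noindent\textbf{Lemma 1.} {\it We have $|e_j|\lesssim\e$ and $\int_0^T|e_j|\,dt\lap\e$. For admissible $\Phi$, $\int_0^t|\mathcal S(\Phi)|\,ds\lap\e$.}

\smallskip\noindent\emph{Proof.} The first bound follows from (\ref{f}). By (\ref{v}), $|\rho(W)/\rho(R)-1|\lap\e$. Replacing $W$ by $R$ in $\rho$, $b$ and $\partial W$ changes $e_j$ by $\lap\e^2+\e\int|\psi|w^2\lap\e^2$. After the replacement the second term of $\tilde f$ contributes $4\int\psi\,\partial(\rho\bar R_j)=-\int\rho\bar R_j\Delta v$. By (\ref{vt}), $e_j$ becomes $a\int\rho(R)W_t\bar R_j-\e F_j$. Now (\ref{proj}), (\ref{main}) and (\ref{xi}) give the second bound.

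Next,
\[
\mathcal S(\Phi)=\Re\sum_j\overline{ap_j}\,e_j-\ip f{a\varphi Z_0}+O(\e^2+\e\|\nabla\varphi\|_\infty).
\]
The function $\rho(W)\tilde f$ equals $4a\dot\xi_2z^{-2}1_{r>1}$ up to an error $\lap\e w^3$. This leading term is even and $\varphi$ is odd. Hence $|\ip f{a\varphi Z_0}|\lap\e\int w^3|\varphi|\lap\e(\|\nabla\varphi\|_\infty+\e)$, as one sees by splitting the integral at $r=1/\e$. \hfill$\square$

\paragraph{Linearization.}
Put $m=M-U$ and $u=P_Um$, so that $m=u-\frac12|m|^2U$. The energy of $M$ is bounded by (\ref{weak}), and so is $\|M_t\|_{H^{-2}}$. By interpolation $m\in C([0,T];L^2)$ and $\|m\|_2\le\e^{-2}$. The equation for $m$ may be tested with fields in $C^1([0,t];H^2)$.

The Poincar\'e inequality on dyadic discs bounds the $L^p$ mean of any $g$ over $r<L$ by $C_p\ln(2+L)\|g\|_*$, for $L\ge1$. Thus $\int w^q|g|^p\lesssim\|g\|_*^p$ if $q>2$. Using the $L^2$ bound in the region $r>\e^{-8}$ we also get
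\begin{equation}\label{hardy}
\int w^2|m|^p\lap(\|m\|_*+\e)^p,\qquad1\le p\le6 .
\end{equation}

Fix a smooth radial cutoff $\chi\ge0$, equal to one on a disc containing the support of $\mathcal V$. Decompose
\[
m=\sum_{j\ge0}\eta_jZ_j+m^\perp,\qquad\ip{m^\perp}{p\chi Z_j}=0\quad(p\in\mathbb C,\ j\ge0).
\]
Introduce the nondecreasing functions
\begin{gather*}
\delta(t)=\e\Lambda^N+\sup_{s\le t}\|m^\perp(s)\|_*,\qquad\hat\eta(t)=\sup_{s\le t}|\eta(s)|,\\
H=\delta^2+\e\hat\eta,\qquad J(t)=\Lambda^{N-1}\delta(t)+\int_0^tH\,ds .
\end{gather*}
The integer $N$ exceeds all exponents implicit in $\lap$ up to (\ref{Qbound}); none of them depends on $N$. Note that $\e\|m\|_*\lesssim H$. We work on an interval $[0,t]$ on which
\begin{equation}\label{boot}
\|m\|_*\lap\e^{0.99},
\end{equation}
and remove this assumption at the end. Averaging $|\eta_0Z_0|$ over the annulus $r\sim\e^{-8}$ gives $|\eta_0|\lap\delta$. As in (\ref{hardy}), it follows that
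\begin{equation}\label{mprime}
\int w^2|m'|\lap\delta,\qquad m'\equiv m-\sum_{j\ge1}\eta_jZ_j .
\end{equation}

Let $\beta=\partial_1M+i\partial_2M$. For $X\in H^1\cap L^\infty$ tangent to $M$ one has the Bogomol'nyi form of the first variation,
\[
dE(M)[X]=\int\beta\cdot(P_M\partial_1X+iP_M\partial_2X).
\]
Indeed, the two sides differ by $\int[\partial_1M\cdot\partial_2(iX)-\partial_2M\cdot\partial_1(iX)]=0$. The projection between the tangent planes at $U$ and at $M$ commutes with $i$ up to $O(|m|^2)$. Hence for $\Phi$ tangent to $U$, $X=P_M\Phi$ and $\alpha\in\mathbb C$,
\begin{align}
P_M\partial_1X+iP_M\partial_2X&=P_M\bar D\Phi+\kappa_\Phi P_Mm-(m\cdot\Phi)\beta+O(|m|^2|\nabla\Phi|),\nonumber\\
P_U(\alpha\beta)&=\alpha(\beta_U+\bar Du)+O\big(|\alpha||m|^2(|\nabla U|+|\nabla m|)\big),\label{beta}
\end{align}
where $\kappa_\Phi=\Phi\cdot\partial_1U+i\,\Phi\cdot\partial_2U$ is a complex number. Subtracting $\ip{U_t}\Phi=-\ip{\beta_U}{a\bar D\Phi}+\ip f{a\Phi}$ from (\ref{weak}) we find
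\begin{equation}\label{master}
\ip{m_t}\Phi=-\mathcal L(\Phi)-\mathcal N(\Phi)+\mathcal R,
\end{equation}
where
\[
\mathcal L(\Phi)=\ip{\bar Du}{a\bar D\Phi}+\mathcal S(\Phi),\qquad\mathcal N(\Phi)=\ip{\beta_U+\bar Du}{a\kappa_\Phi u},
\]
and
\begin{align*}
|\mathcal R|\lesssim{}&\e\|\Phi\|_{C^1}\|m\|_*+\int|m||\Phi||\beta|^2+\int|m|^2|\nabla U||\bar D\Phi|\\
&+\int|m|^2(|\Phi|+|\nabla\Phi|)(|\beta|+|\nabla m|+|m||\nabla U|).
\end{align*}
By (\ref{Dbar}), $\|\bar Du\|_2\lesssim\delta$. Treating the sets $|m|\le\frac12$ and $|m|>\frac12$ separately, (\ref{beta}) gives
\[
|\beta|\lesssim|\psi|+|\bar Du|+|m|^2(|\nabla U|+|\nabla m|).
\]
All terms on the right but the first are $O(\delta)$ in $L^2$. If $|\Phi|+|\nabla\Phi|\lap w$, then (\ref{v}), (\ref{U}), (\ref{hardy}) and (\ref{boot}) yield
\begin{equation}\label{R}
|\mathcal R|\lesssim\|\Phi\|_{C^1}H+\e^2+\e^{1.9}\|\bar D\Phi\|_\infty .
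\end{equation}

The term $\mathcal N$ is of size $\delta\hat\eta$, which is too large for Gronwall's inequality. We shall show that it averages out in time. This requires a bound on short intervals.

\medskip\noindent\textbf{Lemma 2.} {\it Let $g=\mathcal L(pY_{jk})$ with $p=1$ or $i$. Then $|\dot\eta|+|g|\lesssim\delta$. On an interval $[t_1,t_2]$ of length $l$, where $2\le l\le l_0\equiv\e^{-1/20}$,
\begin{equation}\label{osc}
|\eta(t_2)-\eta(t_1)|+\Big|\int_{t_1}^{t_2}g\,ds\Big|\lesssim\delta(t_2)\frac{\sqrt l}{\ln l}.
\end{equation}}

\noindent\emph{Proof.} Let $\chi_l(x)=\chi(x/\sqrt l)$, and let $\Phi$ be $p\chi_lZ_j$ or $p\chi_lY_{jk}$. Then $|\Phi_t|\lap\e$ and (\ref{R}) applies to $\Phi/\sqrt l$. Therefore
\begin{equation}\label{short}
\frac d{dt}\ip m\Phi=-\mathcal L(\Phi)+O(\e^{3/2}).
\end{equation}
With $l=1$ this gives $|\dot\eta|\lesssim\delta$. The bound on $g$ is immediate. It remains to prove (\ref{osc}) for large $l$.

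By (\ref{Dbar}) and (\ref{f}), $|\mathcal L(p\chi_lZ_j)|$ is bounded by a constant times $\delta$, $|e_1|+\delta/\sqrt l$ and $|e_j|+\delta/l$, for $j=0$, $j=1$ and $j\ge2$ respectively. In the same three cases $\ip{m^\perp}{p\chi_lZ_j}$ is
\begin{equation}\label{three}
O(\delta\,l\ln l),\qquad O(\delta\sqrt l),\qquad O(\delta\ln^2l).
\end{equation}
For $j=1$ we have used that $pZ_1$ is, on the support of $\chi_l$, an odd function plus $O(w^2)$. The mean of $m^\perp$ drops out against the odd part, and the Poincar\'e inequality in $L^4$ applies.

Integrate (\ref{short}) and use Lemma 1. Let $[\eta]=\eta(t_2)-\eta(t_1)$ and $h^l_{jk}=\int\chi_l\rho(W)R_k\bar R_j$. This matrix changes by $\lap\e l^2$ on the interval, so $\sum_kh^l_{jk}[\eta_k]$ obeys the bounds (\ref{three}). Here $h^l_{00}\asymp l$ and $h^l_{11}=4\pi\ln l+O(1)$. The other entries with an index $0$ are $O(\ln l)$, by oddness in the case of $h^l_{01}$. All remaining entries are bounded, and the block $j,k\ge2$ is uniformly invertible. Solving first row $0$, then the rows $j\ge2$, and then row $1$, we get
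\[
|[\eta_0]|\lesssim\delta\ln l,\qquad|[\eta]|\lesssim\delta\sqrt l/\ln l .
\]
Finally $\mathcal L(p\chi_lY_{jk})=g+O(\delta/l)$. Since $|Y_{jk}|\lesssim w^2$, (\ref{short}) gives $|\int g\,ds|\lesssim|[\eta]|+|[\eta_0]|\ln l+\delta\ln^2l$. \hfill$\square$

\medskip
The factor $1/\ln l$ in (\ref{osc}) is due to the divergent inertia of $c$. It makes the dyadic sum in the next proof converge. The bisection used there is the one familiar from Young's integral \cite{young}, applied to long intervals.

\medskip\noindent\textbf{Lemma 3.} {\it For admissible $\Phi$,
\[
\Big|\int_0^t\big[\ip{m_s}\Phi+\ip{\bar Du}{a\bar D\Phi}\big]ds\Big|\lesssim J(t).
\]}

\noindent\emph{Proof.} In (\ref{master}) the term $\mathcal S$ is bounded by Lemma 1. The term $\mathcal R$ is bounded by (\ref{R}) and (\ref{phi}), since $\|\Phi\|_{C^1}\lesssim1+\|\varphi\|_{C^1}$ and $\|\bar D\Phi\|_\infty\lap\e+\|\varphi\|_{C^1}$.

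In $\mathcal N$ we have $|\kappa_\Phi-\sum p_j\kappa_j|\lap(\e^{1/2}+\|\varphi\|_\infty)w^2$. This difference contributes $O(\e)$ to the time integral. After its removal the terms with $\beta_U$ or $m^\perp$ are $O(\e\|m\|_*+\delta^2)=O(H)$. By (\ref{Dbar}) the rest is
\[
\sum_{j,k}\ip{\bar Du}{ap_j\eta_k\kappa_jZ_k}=-\sum_{j,k}\mathcal L(p_j\eta_kY_{jk})+O(H).
\]
So we have to bound integrals $\int pyg\,ds$, where $p$ and $y$ are real components of $p_j$ and $\eta_k$, and $g$ is as in Lemma 2.

Cut $[0,t]$ into intervals of length $l_0$ and freeze $p$ on each. The freezing and the incomplete last interval cost $\lap l_0\e^{1.98}$, which is $O(\e)$. For $I=[t_1,t_2]$ put $\Omega(I)=\int_I(y-y(t_1))g\,ds$. If $I_1,I_2$ are the halves of $I$ and $t'$ is the midpoint, then
\[
\Omega(I)=\Omega(I_1)+\Omega(I_2)+(y(t')-y(t_1))\int_{I_2}g\,ds .
\]
By Lemma 2 the last term is $O(\delta^2|I|/\ln^2|I|)$, and $\Omega(I)=O(\delta^2|I|)$ for intervals of bounded length. Since $\sum_k k^{-2}<\infty$, repeated bisection gives $|\Omega(I)|\lesssim\delta(t_2)^2l_0$ for $|I|=l_0$. Moreover $|y(t_1)\int_Ig|\lesssim\hat\eta\,\delta\sqrt{l_0}\le\e\hat\eta\,l_0$. Each interval thus contributes $O(l_0H(t_2))$. As $H$ is nondecreasing, the sum is $\lesssim\int_0^tH+l_0H(t)\lesssim J$. \hfill$\square$

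\paragraph{Error estimate.}
We bound first $\eta$, and then $m^\perp$.

\emph{The collective coordinates.} Fix $t$ and $p\in\{1,i\}$. For $j\ge1$ apply Lemma 3 to
\[
\Phi=pZ_j-\varphi Z_0,\qquad\varphi(s)=\delta_{j1}\,p\,\Theta_{\bar\sigma},\qquad\sigma=\sigma(t-s).
\]
This field is admissible, and $\varphi$ solves the adjoint equation $\varphi_s+a\Delta\varphi=0$. Integrate by parts in $s$. The initial term is $\lap\e$, because $\|\Phi\|_2\lap1$. We have $\ip m{\Phi_s}=\ip u{D_s\Phi}+\frac12\int|m|^2\Phi\cdot U_s$. By (\ref{Dbar})--(\ref{phi}), and up to terms whose time integral is $O(J)$,
\[
\ip m{\Phi_s}=-\ip u{\varphi_sZ_0},\qquad
\ip{\bar Du}{a\bar D\Phi}=\ip u{a\Delta\varphi\,Z_0+4ab\,\bar\partial\varphi\,\partial U}.
\]
Here $\partial U$ is the field with coordinate $\partial W$. The terms with $Z_0$ cancel, and
\begin{equation}\label{dual}
\ip m\Phi(t)+4\delta_{j1}\int_0^t\ip u{apG_{\bar\sigma}b\,\partial U}\,ds=O(J).
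\end{equation}
By (\ref{mprime}) and $\int ds/|\sigma|\lap1$, the contribution of $m'$ to the left side is $\lap\delta$. In the contribution of $\sum_{k\ge1}\eta_kZ_k$ we may replace $W$ by $R$, at a cost $\lap\e^{1/2}\hat\eta$.

For $j\ge2$, (\ref{dual}) now reads $\sum_{k\ge1}h_{jk}\eta_k=O(J)$. For $j=1$ the first term is given by the conjugate of (\ref{Aj}) at $\sigma=4\theta$. In the second term $\eta_k(s)$ is multiplied by
\[
4\bar a\int G_\sigma\,\bar\partial(\rho R_k)\,d^2x=\frac{4\pi\delta_{k1}}{t-s+a\theta}+O\Big(\frac{\ln|\sigma|}{|\sigma|^2}\Big).
\]
We have used (\ref{Theta}), $\bar\partial(\rho R_k)=O(w^4)$ and $\int\bar\partial(\rho R_k)=4\pi\delta_{k1}$. The constant here and the one in (\ref{Aj}) do not depend on $\theta$. The $L^1$ norm of $(t+a\theta)^{-1}-K(t)$ is also bounded independently of $\theta$. Hence $(\eta_1,\dots,\eta_{2n})$ solves a system (\ref{system}) with right side $O(J)$. Together with $|\eta_0|\lap\delta$ this gives
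\begin{equation}\label{eta}
\hat\eta\lesssim J .
\end{equation}

\emph{The relative energy.} Define
\begin{align*}
Q_U(g)&=\frac12\int\big(|\nabla g|^2-|\nabla U|^2|g|^2\big),\\
\mathcal Q(t)&=\mathcal E(M(0))-\gamma\int_0^t\|M_s\|_2^2\,ds-\mathcal E(U)+\ip m{aU_t}.
\end{align*}
The function $\mathcal Q$ is absolutely continuous. The constraint $|M|=1$ gives the identity $E(M)-E(U)+\ip m{P_U\Delta U}=Q_U(m)$. Thus $\mathcal Q(0)=O(\e^2)$, and the energy inequality implies
\begin{equation}\label{QU}
Q_U(m)\le\mathcal Q+C\e\|m\|_*+|\ip mf| .
\end{equation}
We have $\frac d{dt}\mathcal E(U)=-\gamma\|U_t\|_2^2+\mathcal S(\bar aU_t)$. Also $\gamma\|U_t\|_2^2-\gamma\|M_t\|_2^2\le-2\gamma\ip{m_t}{U_t}$ and $a-2\gamma=-\bar a$. Hence
\[
\dot{\mathcal Q}\le-\ip{m_t}{\bar aU_t}+\ip m{\partial_t(aU_t)}-\mathcal S(\bar aU_t).
\]
Now $aU_t=D\beta_U+f$ and $D_t\beta_U=\bar DU_t$. The commutator of $D_t$ and $D$ is a curvature term of size $|U_t||\nabla U|$. Therefore
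\[
\ip m{\partial_t(aU_t)}=-\ip{\bar Du}{\bar DU_t}+\ip u{D_tf}+O\Big(\int|m||U_t||\nabla U||\psi|+\int|m|^2|U_t|^2\Big).
\]
Since $|U_t|\lesssim\e w+\|v_t\|_\infty$, the last term has time integral $O(\e J)$ by (\ref{v}), (\ref{U}) and (\ref{phi}). Lemmas 1 and 3 with $\Phi=\bar aU_t/\e$ give
\[
\mathcal Q(t)\le C\e J+\int_0^t\ip u{D_sf}\,ds .
\]
By (\ref{f}) and (\ref{mprime}), $m'$ contributes $\lap\e\delta$ to this integral. For $j\ge1$,
\[
\ip{\eta_jZ_j}{D_sf}=\Re\Big[\bar\eta_j\frac d{ds}(e_j+\e F_j)\Big]-\ip{\eta_jD_sZ_j}f .
\]
We integrate the term with $\dot e_j$ by parts. Lemma 1 and $|\dot\eta|\lesssim\delta$ bound it by $C\e(\hat\eta+J)$. The other terms give $O(\e J)$, by (\ref{Dt}) and (\ref{phi}). With (\ref{eta}) and (\ref{QU}) we conclude that
\begin{equation}\label{Qbound}
\mathcal Q\le C\e J,\qquad Q_U(m)\le C\e J .
\end{equation}

\emph{Coercivity.} Let $Z^B_j$ be the fields $Z_j$ for $v=0$. On fields tangent to $B$, $2Q_B$ is the Hessian of $E$ and equals $\|\bar D\,\cdot\|_2^2$. Its kernel consists of the holomorphic sections of a line bundle of degree $2n$ over the sphere. It has complex dimension $2n+1$ and is spanned by the $Z^B_j$; see also \cite{speight,clw}. Put
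\[
\mathcal P(g)=\int w^4(B\cdot g)^2+\sum_{j\ge0}\sum_{p=1,i}\ip g{p\chi Z^B_j}^2 .
\]
There is a constant $C_1$, uniform on compact sets of parameters, such that for all $\mathbb R^3$-valued $g$
\begin{equation}\label{coer}
Q_B(g)+C_1\mathcal P(g)\ge C_1^{-1}\|g\|_*^2 .
\end{equation}
Otherwise there is a sequence with $\|g\|_*=1$, $\mathcal P(g)\to0$, $\limsup Q_B(g)\le0$ and convergent parameters. A weak limit is tangent, lies in the kernel, and is orthogonal to all $p\chi Z_j^B$. So it vanishes. Rellich's theorem on the sphere then gives $\|g\|_*\to0$, a contradiction.

Apply (\ref{coer}) to $g=m-Z$ with $Z=\sum\eta_jZ_j^B$. We have $B\cdot g=(B-U)\cdot m-\frac12|m|^2$. By (\ref{U}), $\|g-m^\perp\|_*+\mathcal P(g)^{1/2}\lap\e^{1.49}$. The Jacobi equation
\begin{equation}\label{jac}
\Delta Z+|\nabla B|^2Z=-2(\nabla B\cdot\nabla Z)B
\end{equation}
gives $|Q_B(m)-Q_B(g)|\lap\e^{2.48}$. The same bound holds for $Q_U(m)-Q_B(m)$, by (\ref{U}) and (\ref{hardy}). Hence (\ref{Qbound}) implies $\|m^\perp\|_*^2\lesssim\e J$.

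Together with (\ref{eta}) this shows that $H\lesssim\e^2\Lambda^{2N}+\e J$. The term $\e\Lambda^{N-1}\delta\le H/\Lambda$ is absorbed on the left, and Gronwall's inequality gives
\begin{equation}\label{gron}
H+\e J\lesssim\e^2\Lambda^{2N}e^{C\e t},\qquad\|m\|_*\lesssim\delta+\hat\eta\lesssim\e\Lambda^{2N}e^{C\e t}.
\end{equation}

It remains to remove (\ref{boot}). For a weak solution $\|m\|_*$ need not be continuous in time, but
\[
\mathcal X=\Big(\e^2+\max(\mathcal Q,0)+\int w^3|m|^2\Big)^{1/2}
\]
is continuous, and $\mathcal X(0)\lesssim\e$. The bounds (\ref{f}), (\ref{hardy}) and (\ref{QU}) do not use (\ref{boot}), and they imply $\|m\|_*\lap\mathcal X$. So (\ref{boot}) holds as long as $\mathcal X\le\e^{0.99}$. On such an interval (\ref{Qbound}) and (\ref{gron}) give $\mathcal X\lesssim\e\Lambda^{2N}e^{C\e t}$. This is below $\frac12\e^{0.99}$ if $Cs_0<0.01$ and $\e$ is small. The interval is therefore all of $[0,T]$, and the theorem is proved. \hfill$\square$

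\paragraph{The local limit.}
We now compare (\ref{main}) with (\ref{local}). Let $h^{-1}$ be the inverse of the block $j,k\ge2$, and put
\[
F^\sharp=F_1-\sum_{j,k\ge2}h_{1j}(h^{-1})_{jk}F_k .
\]

\noindent\textbf{Corollary.} {\it In the setting of the theorem, uniformly for $t\le T$,
\begin{equation}\label{drift}
c(t)-c(0)=\frac\e{4\pi a\Lambda}\int_0^tF^\sharp(\xi(s))\,ds+o\Big(\frac{1+\e t}\Lambda\Big).
\end{equation}
Let $\xi^{loc}(\tau)$, $\tau=\e t\in[0,\tau_0]$, solve (\ref{local}) on $c=c(0)$ with $\xi^{loc}(0)=\xi(0)$. Then $\|M(t)-B_{\xi^{loc}(\tau)}\|_*\lesssim1/\Lambda$. The reverse inequality holds for small $\e$ at every fixed $\tau$ with $\int_0^\tau F^\sharp(\xi^{loc})\,d\tau'\ne0$.}

\smallskip\noindent\emph{Proof.} Elimination of $\dot\xi_2,\dots,\dot\xi_{2n}$ from (\ref{main}) gives
\[
\dot c\ln\theta+K*\dot c=y,\qquad y=\frac{\e F^\sharp(\xi)}{4\pi a}+\alpha(\xi)\dot c,
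\]
with a smooth function $\alpha$. By (\ref{xi}), $|y|\lesssim\e$ and $\int|\dot y|\lesssim\e\Lambda$. Extend $y$ by zero to negative times.

The Laplace transform $\hat K(p)$ behaves like $\ln(1/p)$ as $p\downarrow0$, so $\int_0^\infty k=1$. The nonincreasing function $\Sigma(t)=(\ln\theta)^{-1}\int_t^\infty k$ has Laplace transform $1/[p(\ln\theta+\hat K)]$. Karamata's Tauberian theorem for monotone functions \cite{feller} gives $\Sigma(t)\sim1/\ln t$. We have
\[
\dot c(t)\ln\theta=\int_0^\infty k(s)[y(t)-y(t-s)]\,ds,\qquad c-c(0)=\Sigma*y .
\]
Splitting the first integral at $s=\e^{-1/2}$ shows that $\int_0^t|\dot c|\lesssim\e^{1/2}\Lambda+\e t/\Lambda$. In $\Sigma*y$ the delays shorter than $1/(\e\Lambda^2)$ contribute $O(\Lambda^{-2})$, and for the longer ones $\Sigma=(1+o(1))/\Lambda$. This proves (\ref{drift}).

Take for $\mathcal K$ a compact neighbourhood of the path $\xi^{loc}$. The rows $j\ge2$ of (\ref{main}) coincide with (\ref{local}) up to $O(|\dot c|)$. By Gronwall's inequality $|\xi-\xi^{loc}|\lesssim1/\Lambda$, so $\xi$ stays in $\mathcal K$. Also $\|M-B_\xi\|_*\lap\e^{1/2}$ by (\ref{thm}) and (\ref{U}). This gives the upper bound, and (\ref{drift}) gives the lower one. \hfill$\square$

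\medskip
Equation (\ref{local}) was proposed for a general damping matrix. In that generality we can prove convergence, though without a rate.

\medskip\noindent\textbf{Proposition.} {\it Let $\hat\Gamma(M)$ be smooth, symmetric and positive definite, and let $\xi^{loc}$ and $M(0)$ be as above. Let $M$ have finite energy and $M_t\in L^2_{t,x}$. Suppose that it solves (\ref{LL}) when tested with tangent fields in $H^1\cap L^\infty$, and satisfies the energy inequality with dissipation $\ip{M_t}{\hat\Gamma M_t}$. Then $\|M(\tau/\e)-B_{\xi^{loc}(\tau)}\|_*\to0$ uniformly on $[0,\tau_0]$.}

\smallskip\noindent\emph{Proof.} The energy inequality bounds $\Xi_\e=(E(M)-4\pi n)/\e$ and $\int\|M_\tau\|_2^2\,d\tau$ from above. A subsequence converges in $C([0,\tau_0];L^2(w^4d^2x))$ to a field $M^0$ with $M^0-M^0(0)\in H^1([0,\tau_0];L^2)$. Consider an interval $[0,\tau_1]$ on which $\|M^0-B_{\xi^{loc}}\|_2$ is below a small constant. Since $E(M)-4\pi n=Q_B(M-B)$, the norm $\|M-B_{\xi^{loc}}\|_*$ is small there too.

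By the implicit function theorem choose $B$ in the enlarged family $S(R+\xi_0)$ so that $M-B$ is orthogonal to all $p\chi Z^B_j$. Then $\mathcal P(M-B)\lesssim\|M-B\|_*^4$, and (\ref{coer}) gives $\|M-B\|_*^2\lesssim\e\Xi_\e$. Hence $M$ converges uniformly in $\|\cdot\|_*$, and $M^0=B_{\zeta(\tau)}$ for some path $\zeta$. Square integrability of $M^0-M^0(0)$ forces $\zeta_0=0$ and $\zeta_1=c(0)$. Moreover $\zeta\in H^1$.

Test (\ref{LL}) with $P_MZ$, where $Z=pZ^B_j$ and $j\ge2$. By (\ref{jac}),
\[
dE(M)[P_MZ]=\int\big(\nabla M\cdot\nabla Z-|\nabla M|^2M\cdot Z\big)=O(\|M-B\|_*^2)=O(\e\Xi_\e).
\]
The test fields are $O(w^2)$ and converge strongly in $L^2$, while $M_\tau$ converges weakly. Thus $\zeta$ solves (\ref{local}) in the time $\tau$ with an error $O(\Xi)$, where $\Xi\ge0$ is a weak limit of $\Xi_\e$. Contract this equation with $d\zeta/d\tau$ and compare with the limit of the energy inequality. The result is $\Xi(\tau)\lesssim\int_0^\tau\Xi\,|d\zeta|$ for almost all $\tau$. Hence $\Xi=0$ and $\zeta=\xi^{loc}$ on $[0,\tau_1]$. By continuity one can take $\tau_1=\tau_0$. \hfill$\square$

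\paragraph{Example.}
Return to scalar damping and take one soliton, $R=c/(z-\nu)$, of size $\mu=|c|$. Equation (\ref{main}) keeps its form in the coordinates $(c,\nu)$. The metric is diagonal, with $h_{\nu\nu}=4\pi$ and $h_{cc}=-4\pi(1+\ln\mu^2)$. The equations of motion are
\begin{align}
4\pi a\,\dot\nu&=-2\e\frac{\partial V}{\partial\bar\nu},\\
4\pi a\Big[\Big(\ln\frac{4\theta}{a\mu^2}-1-\gamma_E\Big)\dot c+\int_0^t\frac{\dot c(s)\,ds}{t-s+\theta}\Big]&=-2\e\frac{\partial V}{\partial\bar c}.
\end{align}
The first is the equation of \cite{dz}. The second replaces $\dot c=0$.

Let $\varrho(r)\ge0$ be a nonzero, nonincreasing, smooth profile of compact support. Take $\mathcal V=\varrho\,M\cdot(\partial_1M\times\partial_2M)/4\pi$, which is a smeared version of the impurity in \cite{dz}, or a local field $\mathcal V=\varrho\,(1-M_3)$. A soliton centred at $\nu=0$ stays there. Its potential energy is, respectively,
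\[
V(\mu)=-\frac1\pi\int\frac{\varrho(\mu r)\,d^2x}{(1+r^2)^2}\qquad\mbox{or}\qquad V(\mu)=\int\frac{2\mu^2\varrho(r)\,d^2x}{r^2+\mu^2}.
\]
In both cases $V'(\mu)>0$ and $F^\sharp=-V'(\mu)c/\mu$. According to (\ref{local}) this soliton is static. By (\ref{drift}) and Gronwall's inequality, $c$ converges instead, as a function of $s=\e t/|\ln\e|$, to the solution of
\begin{equation}
\frac{d\mu}{ds}=-\frac\gamma{4\pi}V'(\mu),\qquad\frac{d\arg c}{ds}=-\frac\lambda{4\pi\mu}V'(\mu).
\end{equation}
The convergence is uniform on an interval $[0,s_0]$ independent of $\e$, and by the theorem every weak solution with these data follows it. With damping the soliton loses a finite fraction of its size. Without damping its phase turns through a finite angle.

\paragraph{Conclusion.}
Slow multisolitons of the planar ferromagnet obey (\ref{main}), with the error bound (\ref{thm}). On the time scale $1/\e$ the memory term reduces the error of the collective coordinate description from $1/|\ln\e|$ to $\e$ times a power of $|\ln\e|$. The power of $\e$ cannot be improved for the data considered, since they are specified only up to $O(\e)$.

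The theorem assumes a localized perturbation and parameters in a compact set, so it says nothing about collapse. It reaches the time scale $|\ln\e|/\e$ only with a small constant $s_0$. For a general damping matrix we have proved the local limit, but not the refined equation.

\end{document}
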